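# Exact Conditions for Feedback Stability Under Mixed Gain and Phase Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the sectored-disk problem, which asks when a feedback loop is stable for every full-block uncertainty obeying both a gain bound and a phase bound. Liang, Zhao and Qiu enclosed the union of the Davis–Wielandt (DW) shells of such uncertainties between two different sets, and so obtained a sufficient condition and a distinct necessary one. We determine this union in closed form for every sector angle. The matrix problem then becomes equivalent to a linear matrix inequality (LMI) in 20 real variables, which also yields the exact phase-sensitive structured singular value of a full block. For linear time-invariant systems with regular frequency-dependent bounds, the LMI is necessary and sufficient for uniform robust stability against real-rational uncertainty. For constant bounds we obtain a lossless state-space test and, for symmetric sectors, the exact stability radius.

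## I. Introduction

A robust stability test is most useful when its failure proves that the loop is not robust. The small gain theorem has this property. Many uncertainties, however, have a bounded phase as well as a bounded gain, and the numerical range gives a natural meaning to the phase of a multivariable system [1]. This leads to the set $\mathcal S_\gamma(\alpha)$ of *sectored-disk matrices*, which have norm at most $\gamma$ and numerical range in a sector of half-angle $\alpha$. The basic question is to decide when $I+AB$ is nonsingular for all $B\in\mathcal S_\gamma(\alpha)$.

Eszter and Hollot [2] answered this question for the half-disk, $\alpha=\pi/2$. For general $\alpha$, Tits, Balakrishnan and Lee [3] introduced the phase-sensitive structured singular value (PS-SSV). They expressed sufficient, and sometimes necessary, stability conditions through it and gave convex upper bounds for it. Liang, Zhao and Qiu [4] improved the full-block bound by proving

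$$B^*B\le\gamma\sec^2(\alpha)H(B),\qquad H(B):=\tfrac12(B+B^*),$$

for $B\in\mathcal S_\gamma(\alpha)$. This gives a superset of the union of the DW shells of $\mathcal S_\gamma(\alpha)$. Normal matrices give a subset, with $\sec\alpha$ in place of $\sec^2\alpha$. The two sets differ for every $0<\alpha<\pi/2$, and the exact shape is left open in [4].

This paper closes the gap. For $0\le m\le1$ and $|\varphi|<\pi/2-\alpha$, we prove that

$$B^*B\le m^2\gamma^2I+\gamma\,\kappa(m,\varphi)\,H(e^{-j\varphi}B),\tag{1}$$

where

$$\kappa(m,\varphi):=\frac{|1+me^{2j\alpha}|\;|1-me^{2j\varphi}|}{\cos(\alpha+\varphi)\cos(\alpha-\varphi)}.\tag{2}$$

The choice $(m,\varphi)=(1,0)$ is the gain bound, and $(0,0)$ is the inequality of [4]. Our main result is that this family, together with the phase constraints, describes the DW shell union exactly (Theorem 1). From it we derive a necessary and sufficient LMI for the matrix problem (Theorem 2) and exact stability conditions for systems (Theorems 3–5).

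We next place these results among related work. The DW shell formulation of the problem is due to [4]. Exact conditions were recently obtained in [5], [6] for sectors defined by scaled relative graphs. Those sectors restrict the angle between $u$ and $Bu$ and form a different uncertainty class. The DW shell union of another class, the $\rho$-contractions, is determined in [7]. Compression to two dimensions, with extremal matrices touching both edges of the sector, appears in work of Drury and of Li and Wang on the ratio of norm to numerical radius; see [8]. Our LMI is a quadratic separation condition in the sense of [9]. Its multipliers are certificates of the kind supplied in general by the convex Positivstellensatz [10], although we prove their completeness directly.

Section II fixes notation. Section III solves the matrix problem, and Section IV treats systems. Section V concludes, and three longer proofs are given in the Appendix.

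## II. Preliminaries

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $e_1,e_2$ for the standard basis of $\mathbb C^2$. Every $X\in\mathbb C^{2\times2}$ satisfies

$$4\det H(X)=2\operatorname{Re}\det X+|\operatorname{tr}X|^2-\|X\|_F^2.\tag{3}$$

### A. Numerical range and Davis–Wielandt shell

The numerical range of $A\in\mathbb C^{n\times n}$ is $\{u^*Au:\|u\|=1\}$. Its DW shell is

$$\mathcal{DW}(A):=\{(u^*Au,\|Au\|^2):\|u\|=1\},$$

a subset of $\mathcal P:=\{(a,z)\in\mathbb C\times\mathbb R:|a|^2\le z\}$. For a set of matrices, $\mathcal{DW}$ denotes the union of the shells. We need a standard rank reduction argument (cf. [11]).

**Lemma 1.** If $V\ge0$ and $\operatorname{tr}V=1$, there is a unit vector $w$ with $w^*Aw=\operatorname{tr}(VA)$ and $\|Aw\|^2\ge\operatorname{tr}(VA^*A)$.

*Proof.* Maximize $\operatorname{tr}(V'A^*A)$ over $V'\ge0$ subject to $\operatorname{tr}V'=1$ and $\operatorname{tr}(V'A)=\operatorname{tr}(VA)$. The maximum is attained at an extreme point, say of rank $r$. The Hermitian matrices supported on its range form a real space of dimension $r^2$, and there are three real constraints. Extremality forces $r^2\le3$, so $V'=ww^*$. ∎

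### B. Matrix gain and phase

For $\gamma>0$ and $0<\beta-\alpha<\pi$, let $\mathcal S_\gamma(\alpha,\beta)$ consist of the matrices with norm at most $\gamma$ and numerical range in $\{re^{j\phi}:r\ge0,\ \alpha\le\phi\le\beta\}$. This is the sectored-disk set of [4]. Put $\mathcal S_\gamma(\alpha):=\mathcal S_\gamma(-\alpha,\alpha)$. With $p=(\beta-\alpha)/2$ and $q=(\beta+\alpha)/2$,

$$\mathcal S_\gamma(\alpha,\beta)=\gamma e^{jq}\mathcal S_1(p).\tag{4}$$

For a symmetric sector we always take $0<\alpha<\pi/2$ and write $\theta:=\pi/2-\alpha$. At the two endpoint angles the bounds of [4] already coincide. We have $B\in\mathcal S_1(\alpha)$ if and only if

$$\|B\|\le1,\qquad H(e^{j\theta}B)\ge0,\qquad H(e^{-j\theta}B)\ge0.\tag{5}$$

The interior is described by the strict inequalities. Each $B\in\mathcal S_1(\alpha)$ can be written as

$$B=e^{j\alpha}B_++e^{-j\alpha}B_-,\qquad B_\pm:=H(e^{\mp j\theta}B)/\sin2\alpha\ge0.\tag{6}$$

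### C. Feedback systems

Let $\mathcal{RH}_\infty$ be the set of stable proper real-rational $n\times n$ transfer matrices. For $G,\Delta\in\mathcal{RH}_\infty$, the negative feedback loop $G\#\Delta$ is stable if $(I+G\Delta)^{-1}\in\mathcal{RH}_\infty$.

## III. Matrix Sectored-Disk Problem

**Problem 1.** Characterize the matrices $A\in\mathbb C^{n\times n}$ such that $\det(I+AB)\ne0$ for all $B\in\mathcal S_\gamma(\alpha,\beta)$.

By (4), it suffices to treat $\mathcal S_1(\alpha)$. We do not assume that $A$ is invertible.

### A. Connection with the DW shell

Let $\mathcal D$ be the union of the DW shells of the matrices in $\mathcal S_1(\alpha)$ of all sizes.

**Lemma 2.** Let $u,w\in\mathbb C^n$ with $u\ne0$. Some $B\in\mathcal S_1(\alpha)$ satisfies $Bu=w$ if and only if $(u^*w,\|w\|^2)/\|u\|^2\in\mathcal D$. The set $\mathcal D$ is compact and convex, and it equals $\mathcal{DW}(\mathcal S_1(\alpha))$ in each dimension $n\ge2$.

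*Proof.* Necessity is clear. For sufficiency, take $\|u\|=1$, and let the point come from $B_0\in\mathcal S_1(\alpha)$ and a unit vector $u_0$. The pairs $(u_0,B_0u_0)$ and $(u,w)$ have the same Gram matrix. Hence a partial isometry $U$ with initial space $\operatorname{span}\{u_0,B_0u_0\}$ maps the first pair to the second. Then $B=UB_0U^*$ satisfies (5), and $Bu=w$.

For $n\ge2$, every point of $\mathcal P$ comes from some pair $(u,w)$. Thus $\mathcal D$ is the shell union in dimension $n$, which is compact. Convexity follows by evaluating $B_1\oplus B_2$ at $(\sqrt\lambda\,u_1,\sqrt{1-\lambda}\,u_2)$. ∎

### B. DW shell union of sectored-disk matrices

We identify a Hermitian $2\times2$ matrix $\Pi=[\pi_{ik}]$ with the affine function

$$\Pi(a,z)=\pi_{11}+2\operatorname{Re}(\bar\pi_{12}a)+\pi_{22}z,$$

and call $\Pi$ *valid* if it is nonnegative on $\mathcal D$. The following functions will be used, with $0\le m\le1$, $|\varphi|<\theta$ and $b\in\mathbb C$:

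$$\begin{aligned}g_0&=1-z,& g_{m,\varphi}&=m^2+\kappa(m,\varphi)\operatorname{Re}(e^{-j\varphi}a)-z,\\ g_\pm&=\operatorname{Re}(e^{\mp j\theta}a),& s_b&=z-2\operatorname{Re}(\bar ba)+|b|^2.\end{aligned}$$

Note that $s_b\ge0$ on all of $\mathcal P$.

Let $\mathcal M(\alpha)$ be the convex cone of matrices

$$\Pi=X_1+X_2-e_2h^*-he_2^*,$$

where $h\in\mathbb C^2$ and $X_1,X_2,Y\in\mathbb C^{2\times2}$ satisfy

$$\begin{bmatrix}X_1&Y\\Y^*&X_2\end{bmatrix}\ge0,\qquad H\big(e^{\pm j\alpha}(Y-e_1h^*)\big)\ge0.\tag{7}$$

The idea behind this cone is to apply the gain and phase constraints on the whole plane spanned by $u$ and $Bu$.

**Lemma 3.** Every $\Pi\in\mathcal M(\alpha)$ is valid.

*Proof.* Let $B\in\mathcal S_1(\alpha)$ and $\|u\|=1$. Put $Z=[\,u\ \ Bu\,]$, $\Gamma=Z^*Z$ and $M=Z^*BZ$. Then $Me_1=\Gamma e_2$, and $\Pi(u^*Bu,\|Bu\|^2)=\operatorname{tr}(\Pi\Gamma)$.

Since $\|B\|\le1$, the matrix $\begin{bmatrix}\Gamma&-M^*\\-M&\Gamma\end{bmatrix}$ is positive semidefinite. Pairing it with the block matrix in (7) gives

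$$\operatorname{tr}((X_1+X_2)\Gamma)\ge2\operatorname{Re}\operatorname{tr}(YM).$$

Put $N=Y-e_1h^*$. Using $h^*\Gamma e_2=h^*Me_1$ and (6), we obtain

$$\operatorname{tr}(\Pi\Gamma)\ge2\operatorname{Re}\operatorname{tr}(NM)=2\sum_\pm\operatorname{tr}\big(H(e^{\pm j\alpha}N)\,Z^*B_\pm Z\big)\ge0.\qquad∎$$

**Lemma 4.** The functions $g_0$, $g_\pm$ and $g_{m,\varphi}$ belong to $\mathcal M(\alpha)$. In particular, (1) holds.

*Proof.* For $g_\pm$, take $X_1=X_2=Y=0$ and $h=-\frac12e^{\pm j\theta}e_1$. Since $g_0=g_{1,0}$, only $g_{m,\varphi}$ remains. Put

$$r_1=|1+me^{2j\alpha}|,\qquad r_2=|1-me^{2j\varphi}|,\qquad d=\cos2\alpha+\cos2\varphi>0.\tag{8}$$

Then $\kappa=2r_1r_2/d$, and expansion gives

$$r_1^2-r_2^2=2md,\qquad r_1^2\cos2\varphi+r_2^2\cos2\alpha=(1+m^2)d.\tag{9}$$

Define

$$f=\frac{r_1e^{j\varphi}}{\sqrt{2d}},\qquad t=\frac{r_2}{\sqrt{2d}},\qquad c=2tf=\tfrac12\kappa e^{j\varphi},\qquad\rho=|f|^2+t^2>0.$$

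By (9), $|f|^2-t^2=m$, so $\rho^2-|c|^2=m^2$. Let

$$h=(e_2-ce_1)/\rho,\qquad\xi=fe_1+th,\qquad\eta=te_1+\bar fh,$$

and choose $X_1=\xi\xi^*$, $X_2=\eta\eta^*$ and $Y=\xi\eta^*$. The first condition in (7) is immediate. For the second,

$$Y-e_1h^*=[\,e_1\ \ h\,]\,N_0\,[\,e_1\ \ h\,]^*,\qquad N_0=\begin{bmatrix}tf&f^2-1\\t^2&tf\end{bmatrix}.$$

The trace of $H(e^{\pm j\alpha}N_0)$ is $2t|f|\cos(\varphi\pm\alpha)\ge0$. Since $\det N_0=t^2$, equations (3) and (9) give

$$4\det H(e^{\pm j\alpha}N_0)=2t^2\cos2\alpha+2|f|^2\cos2\varphi-1-m^2=0.$$

Hence (7) holds. Finally, $X_1+X_2=\rho(e_1e_1^*+hh^*)+ce_1h^*+\bar che_1^*$, so

$$\Pi=\rho(e_1e_1^*-hh^*)=\frac1\rho\begin{bmatrix}m^2&c\\\bar c&-1\end{bmatrix}=\frac1\rho\,g_{m,\varphi}.\qquad∎$$

The next proposition shows that no further inequalities are needed.

**Proposition 1.** For every $c\in\mathbb C$, there is a function $g=\pi_{11}+2\operatorname{Re}(\bar ca)-z$ that vanishes at a point of $\mathcal D$ and is a nonnegative combination of $g_0$, $g_+$, $g_-$, a single $g_{m,\varphi}$ and a single $s_b$. Consequently, every valid $\Pi$ with $\pi_{22}<0$ is a nonnegative combination of such functions and the constant $1$.

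*Proof.* The first statement is proved in Appendix A. For the second, scale so that $\pi_{22}=-1$ and take $c=\pi_{12}$. Then $\Pi-g$ is constant, and it is nonnegative at the zero of $g$ in $\mathcal D$. ∎

**Theorem 1.** Let $n\ge2$, $\gamma>0$ and $0<\alpha<\pi/2$. Then $\mathcal{DW}(\mathcal S_\gamma(\alpha))$ is exactly the set of $(a,z)$ such that

$$|a|^2\le z\le\gamma^2,\qquad\operatorname{Re}(e^{\pm j\theta}a)\ge0,$$

and

$$z\le m^2\gamma^2+\gamma\,\kappa(m,\varphi)\operatorname{Re}(e^{-j\varphi}a)\qquad\text{for all }0\le m\le1,\ |\varphi|<\theta.$$

*Proof.* By scaling, assume $\gamma=1$. Points of $\mathcal D$ satisfy the inequalities by Lemmas 3 and 4.

Conversely, let $(a,z)$ satisfy them. Then $aI\in\mathcal S_1(\alpha)$, so $(a,|a|^2)\in\mathcal D$. If $(a,z)\notin\mathcal D$, compactness and convexity give a valid $\Pi$ with $\Pi(a,z)<0$. Since $\Pi(a,|a|^2)\ge0$ and $z\ge|a|^2$, we must have $\pi_{22}<0$. Proposition 1 then gives $\Pi(a,z)\ge0$, a contradiction. ∎

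### C. Necessary and sufficient condition

Define

$$L(A,\Pi):=2H(\pi_{12}A)-\pi_{11}A^*A-\pi_{22}I.$$

Whenever $u=-Aw\ne0$, we have

$$w^*L(A,\Pi)w=-\|u\|^2\,\Pi\!\left(\frac{u^*w}{\|u\|^2},\frac{\|w\|^2}{\|u\|^2}\right).\tag{10}$$

**Lemma 5.** Let $V\ge0$ and $\operatorname{tr}V=1$. Suppose that $\operatorname{tr}(VL(A,\Pi))\le0$ for every valid $\Pi$ with $\pi_{22}<0$. Then there are $B\in\mathcal S_1(\alpha)$ and a unit vector $w$ such that $-BAw=w$ and $w^*Aw=\operatorname{tr}(VA)$.

*Proof.* Take $w$ from Lemma 1 and put $u=-Aw$. A valid $\Pi$ has $\pi_{11}\ge0$, because $(0,0)\in\mathcal D$. Thus, for every $\Pi$ in the hypothesis,

$$w^*L(A,\Pi)w\le\operatorname{tr}(VL(A,\Pi))\le0.$$

The choice $\Pi=g_0$ gives $\|u\|\ge1$. By (10), the functions $g_0$, $g_{m,\varphi}$ and $g_\pm+\varepsilon g_0$, $\varepsilon>0$, are all nonnegative at $(u^*w,\|w\|^2)/\|u\|^2$. Letting $\varepsilon\to0$, Theorem 1 places this point in $\mathcal D$. Lemma 2 supplies $B$. ∎

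**Theorem 2.** Let $A\in\mathbb C^{n\times n}$, $\gamma>0$ and $0<\alpha<\pi/2$. The following are equivalent.

(a) $\det(I+AB)\ne0$ for all $B\in\mathcal S_\gamma(\alpha)$.

(b) There exist $m\in[0,1]$, $|\varphi|<\theta$ and $k_1,\dots,k_4\ge0$ such that

$$\begin{aligned}&k_1(I-\gamma^2A^*A)+k_2H(e^{-j\theta}A)+k_3H(e^{j\theta}A)\\&\qquad+k_4\big(I-m^2\gamma^2A^*A+\gamma\kappa(m,\varphi)H(e^{j\varphi}A)\big)>0.\end{aligned}\tag{11}$$

(c) The LMI $L(\gamma A,\Pi)>0$ has a solution $\Pi\in\mathcal M(\alpha)$.

For $\mathcal S_\gamma(\alpha,\beta)$, the same holds with $A$ replaced by $e^{jq}A$ and $\alpha$ by $p$ in (b) and (c).

*Proof.* By (4), assume that the sector is symmetric and $\gamma=1$.

(a)⇒(b). The valid $\Pi$ with $\pi_{22}<0$ form a convex cone. Suppose that its image under $L(A,\cdot)$ contains no positive definite matrix. Separating this image from the open cone of positive definite matrices gives a matrix $V$ as in Lemma 5. Then $I+BA$, and hence $I+AB$, is singular for some $B\in\mathcal S_1(\alpha)$, contrary to (a).

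So $L(A,\Pi)>0$ for some such $\Pi$. Decompose $\Pi$ by Proposition 1. The terms $L(A,s_b)=-(I+bA)^*(I+bA)$ and $L(A,1)=-A^*A$ are negative semidefinite and can be dropped. What remains is (11).

(b)⇒(c). The left side of (11) is $L(A,\,k_1g_0+k_2g_-+k_3g_++k_4g_{m,\varphi})$. Apply Lemma 4.

(c)⇒(a). Suppose that $(I+AB)u=0$ with $u\ne0$, and put $w=Bu$. Then $u=-Aw$, so $w\ne0$. Lemma 3 and (10) give $w^*L(A,\Pi)w\le0$, a contradiction. ∎

### D. Comparison with existing results

The sufficient condition of [4, Theorem 3] is (11) with $m=\varphi=0$. The full-block condition of [3] is (11) with $k_4=0$.

The full-block PS-SSV $\mu_\alpha(A)$ is the reciprocal of the infimum of those $\gamma$ for which (a) fails. Theorem 2 therefore gives

$$\mu_\alpha(A)^{-1}=\sup\{\gamma>0:\ L(\gamma A,\Pi)>0\text{ for some }\Pi\in\mathcal M(\alpha)\}.\tag{12}$$

This can be evaluated by bisection. Each step is a semidefinite feasibility problem in 20 real variables, with blocks of sizes $4$, $2$, $2$ and $n$.

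**Example 1.** Let $\alpha=\pi/3$ and $A=\operatorname{diag}\{16,-4/9\}$. Take $m=3/8$ and $\varphi=0$, so that $\kappa=35/16$. With $k_4=1$ and the other $k_i$ zero, the left side of (11) is

$$(1-\gamma)\operatorname{diag}\{1+36\gamma,\ 1+\gamma/36\}.$$

So (a) holds for $\gamma<1$. On the other hand,

$$B=\frac18\begin{bmatrix}1&-3\sqrt2\\3\sqrt2&6\end{bmatrix}$$

has singular values $1$ and $3/8$, satisfies (5), and makes $I+AB$ singular. Hence $\mu_\alpha(A)=1$.

The shell of $-A^{-1}$ is the part in $\mathcal P$ of the line $z=9/64+35a/16$, with $a$ real. By the geometric form of the earlier conditions [4, Proposition 2 and Section III-E], each holds exactly when one corner point lies strictly below this line.

| Condition | Corner $(a,z)$ | Holds exactly for |
|---|---|---|
| Sufficient, [3] | $(0,\gamma^2)$ | $\gamma<0.375$ |
| Sufficient, [4, Theorem 3] | $(\gamma/4,\gamma^2)$ | $\gamma<(35+\sqrt{3529})/128\approx0.738$ |
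| **Theorem 2** | | $\gamma<1$ |
| Necessary, [4, Theorem 2] | $(\gamma/2,\gamma^2)$ | $\gamma<(35+\sqrt{1801})/64\approx1.210$ |

Thus neither condition of [4] is tight, even for a real diagonal $2\times2$ matrix.

## IV. Sectored-Disk Uncertainties

We now pass from matrices to systems. The difficulty lies in necessity: a matrix that is singular in the loop at one frequency must be realized by a real-rational system that obeys the bounds at every frequency.

### A. Robust stability

Let $\gamma,\alpha,\beta$ be functions of $\omega\in[0,\infty]$ with $\gamma>0$ and $0<\beta-\alpha<\pi$. Define

$$\mathcal S_\omega:=\mathcal S_{\gamma(\omega)}(\alpha(\omega),\beta(\omega)),\qquad\mathcal U:=\{\Delta\in\mathcal{RH}_\infty:\Delta(j\omega)\in\mathcal S_\omega\text{ for all }\omega\in[0,\infty]\}.$$

The loop is *robustly stable* if $G\#\Delta$ is stable for all $\Delta\in\mathcal U$. It is *uniformly robustly stable* if, in addition, $\sup_{\Delta\in\mathcal U}\|(I+G\Delta)^{-1}\|_\infty<\infty$.

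We call the bounds *regular* if they are continuous on $[0,\infty]$ and some $\Delta_0\in\mathcal{RH}_\infty$ satisfies $\Delta_0(j\omega)\in\operatorname{int}\mathcal S_\omega$ for all $\omega\in[0,\infty]$. Continuous bounds with $\alpha<0<\beta$ are always regular, with $\Delta_0=\varepsilon I$.

**Lemma 6.** Let the bounds be regular, $0<\omega_0<\infty$, and $B\in\operatorname{int}\mathcal S_{\omega_0}$. Then some $\Delta\in\mathcal{RH}_\infty$ satisfies $\Delta(j\omega_0)=B$ and $\Delta(j\omega)\in\operatorname{int}\mathcal S_\omega$ for all $\omega\in[0,\infty]$.

*Proof.* See Appendix B. ∎

**Theorem 3.** Let $G\in\mathcal{RH}_\infty$ and $\hat G(\omega):=\gamma(\omega)e^{jq(\omega)}G(j\omega)$. Consider the condition

$$\text{for each }\omega\in[0,\infty],\quad L(\hat G(\omega),\Pi)>0\ \text{ for some }\Pi\in\mathcal M(p(\omega)).\tag{13}$$

This condition implies robust stability. If the bounds are regular, it is necessary and sufficient for uniform robust stability.

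*Proof.* By Theorem 2, (13) says that $I+G(j\omega)B$ is nonsingular for all $\omega\in[0,\infty]$ and $B\in\mathcal S_\omega$.

Suppose this holds. If $\Delta\in\mathcal U$ and $\lambda\in[0,1]$, then $\lambda\Delta\in\mathcal U$. By conjugate symmetry, $\det(I+\lambda G\Delta)$ has no zero on the extended imaginary axis. Its winding number is therefore independent of $\lambda$, and it is zero at $\lambda=0$. The argument principle gives stability. For continuous bounds, the set $\{(\omega,B):B\in\mathcal S_\omega\}$ is compact, which gives the uniform bound.

Conversely, let the bounds be regular, and let $I+G(j\omega_*)B$ be singular for some $\omega_*\in[0,\infty]$ and $B\in\mathcal S_{\omega_*}$. The matrices $B_k=(1-1/k)B+\Delta_0(j\omega_*)/k$ lie in $\operatorname{int}\mathcal S_{\omega_*}$. By continuity, there are $\omega_k\in(0,\infty)$ tending to $\omega_*$ with $B_k\in\operatorname{int}\mathcal S_{\omega_k}$. Lemma 6 gives $\Delta_k\in\mathcal U$ with $\Delta_k(j\omega_k)=B_k$. The least singular value of $I+G(j\omega_k)\Delta_k(j\omega_k)$ tends to zero, so uniform robust stability fails. ∎

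**Remark 1.** Neither qualification in the converse can simply be removed.

First, take $n=1$, $\mathcal S_\omega=\mathcal S_1(\alpha)$ and $G(s)=1+2\cos(\alpha/2)\frac{1-s}{1+s}$. The Nyquist plot is the circle with center $1$ through $-e^{\pm j\alpha}$. The only $b\in\mathcal S_1(\alpha)$ that solve $1+G(j\omega)b=0$ at some frequency are the corners $e^{\pm j\alpha}$. A system $\Delta\in\mathcal U$ taking such a value would be nonconstant and would map the right half-plane into the sectored disk. Near that frequency its image would cover an angle of at least $\pi$, whereas the corner has angle $\pi/2$. So the loop is robustly stable although (13) fails.

Second, take constant bounds with $0<\alpha<\beta<\pi$. For $\Delta\in\mathcal U$ and real $x$, the function $\delta=x^*\Delta x$ vanishes at $0$ and $\infty$. The Kramers–Kronig relation gives $\int_0^\infty\operatorname{Im}\delta(j\omega)\,d\omega/\omega=0$, and the integrand is nonnegative. Hence $\delta\equiv0$, and (6) gives $\Delta x\equiv0$. So $\mathcal U=\{0\}$, and every $G$ is uniformly robustly stable.

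For a constant symmetric sector, uniformity can be dispensed with if the gain bound is strict, as in the classical small gain theorem.

**Theorem 4.** Let $G\in\mathcal{RH}_\infty$ and $\mathcal S_\omega\equiv\mathcal S_\gamma(\alpha)$. Then $G\#\Delta$ is stable for all $\Delta\in\mathcal U$ with $\|\Delta\|_\infty<\gamma$ if and only if $\mu_\alpha(G(j\omega))\le1/\gamma$ for all $\omega\in[0,\infty]$.

*Proof.* Sufficiency follows from Theorem 3, applied to each smaller gain bound. Necessity is proved in Appendix C. ∎

The stability radius is thus exactly $1/\sup_\omega\mu_\alpha(G(j\omega))$, with $\mu_\alpha$ given by (12).

### B. State-space conditions

The state-space tests of [4] use one multiplier for all frequencies. We show that finitely many multipliers remove all conservatism. Let $\Sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix}$, and let $(A_G,B_G,C_G,D_G)$ be a minimal realization of $G\in\mathcal{RH}_\infty$. Put $T=\begin{bmatrix}A_G&B_G\\I&0\end{bmatrix}$.

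**Lemma 7** (generalized KYP lemma [12]). Let $\Theta$ and $\Psi$ be Hermitian. Suppose that

$$\Omega=\Big\{\omega\in\mathbb R:\begin{bmatrix}j\omega\\1\end{bmatrix}^*\Psi\begin{bmatrix}j\omega\\1\end{bmatrix}\ge0\Big\}$$

is a nondegenerate interval, and adjoin $\infty$ if it is unbounded. Then

$$\begin{bmatrix}(j\omega I-A_G)^{-1}B_G\\I\end{bmatrix}^*\Theta\begin{bmatrix}(j\omega I-A_G)^{-1}B_G\\I\end{bmatrix}<0\quad\text{on }\Omega$$

if and only if $T^*(\Sigma\otimes P+\Psi\otimes Q)T+\Theta<0$ for some Hermitian $P$ and some $Q>0$.

For $N\ge1$, let $\vartheta_i=i\pi/(2N)$ and

$$\Psi_i=\begin{bmatrix}-\cos\vartheta_{i-1}\cos\vartheta_i&\frac j2\sin(\vartheta_{i-1}+\vartheta_i)\\-\frac j2\sin(\vartheta_{i-1}+\vartheta_i)&-\sin\vartheta_{i-1}\sin\vartheta_i\end{bmatrix}.$$

The corresponding interval is $\Omega_i=[\tan\vartheta_{i-1},\tan\vartheta_i]$.

**Theorem 5.** Let the bounds be constant with $\alpha<0<\beta$, and put

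$$J=\begin{bmatrix}-\gamma e^{jq}C_G&-\gamma e^{jq}D_G\\0&I\end{bmatrix}.$$

The loop is uniformly robustly stable if and only if, for some $N$, there exist $\Pi_i\in\mathcal M(p)$, Hermitian $P_i$ and $Q_i>0$ such that

$$T^*(\Sigma\otimes P_i+\Psi_i\otimes Q_i)T+J^*(\overline{\Pi_i}\otimes I)J<0,\qquad i=1,\dots,N.\tag{14}$$

In that case (14) is feasible for all sufficiently large $N$.

*Proof.* We have

$$-L(\hat G,\Pi)=\begin{bmatrix}-\hat G\\I\end{bmatrix}^*(\overline\Pi\otimes I)\begin{bmatrix}-\hat G\\I\end{bmatrix}.$$

By Lemma 7, the $i$th inequality is solvable in $P_i,Q_i$ exactly when $L(\hat G(\omega),\Pi_i)>0$ on $\Omega_i$. Thus (14) implies (13).

Conversely, a multiplier that works at one frequency works on a neighborhood of it. Under (13), these neighborhoods cover $[0,\infty]$, which is compact in the coordinate $\arctan\omega$. By the Lebesgue number lemma, each $\Omega_i$ lies in one of them once $N$ is large. Theorem 3 completes the proof. ∎

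## V. Conclusion

We determined the DW shell union of sectored-disk matrices in closed form and showed that one LMI decides the matrix sectored-disk problem. The same LMI gives the exact full-block PS-SSV and exact robust stability conditions in the frequency domain and in state space.

Two questions remain. For block-diagonal uncertainty, the cones $\mathcal M$ can be used block by block to obtain a sufficient condition, but we do not claim necessity. We also have no a priori bound on the number $N$ in Theorem 5.

## Appendix

### A. Proof of Proposition 1

We first find points at which the inequalities (1) are tight.

**Lemma 8.** Let $0\le\varphi\le\alpha$ and $\varphi<\theta$. Let $m_\varphi\in[0,1]$ solve $(1+m)^2\tan\varphi=(1-m)^2\tan\alpha$. Then $g_{m_\varphi,\varphi}(e^{-j\alpha},1)=0$. Moreover, $g_{m,\varphi}$ vanishes somewhere on $\mathcal D$ for every $m\in[0,m_\varphi]$.

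*Proof.* If $m=1$, then $\varphi=0$ and $g_{1,0}=g_0$, for which both claims are clear. Assume $m<1$, put $m_\pm=1\pm m$, and use the notation (8). Define $\psi_1,\psi_2\in[0,\pi/2)$ by

$$m_+\cos\alpha+jm_-\sin\alpha=r_1e^{j\psi_1},\qquad m_-\cos\varphi+jm_+\sin\varphi=r_2e^{j\psi_2}.$$

For $m\le m_\varphi$ we have $\psi_2\le\psi_1\le\alpha$, with $\psi_1=\psi_2$ when $m=m_\varphi$. Also,

$$r_1r_2\cos(\psi_1-\psi_2)=(1-m^2)\cos(\alpha-\varphi).$$

At $m=m_\varphi$ this gives $\kappa\cos(\alpha+\varphi)=1-m^2$, which is the first claim.

For the second, write $\tau:=r_1e^{-j\psi_2}=m_+l_1-jm_-l_2$ with $l_1,l_2$ real. Then $l_1\ge\cos\alpha$ and $0\le l_2\le\sin\alpha$. The equality $|\tau|=r_1$ gives

$$m_+^2(l_1^2-\cos^2\alpha)=m_-^2(\sin^2\alpha-l_2^2).$$

Since $m_-\le m_+$, the number $l=l_1-jl_2$ satisfies $|l|\le1$. Put

$$B=\begin{bmatrix}l&-m\sqrt{1-|l|^2}\\\sqrt{1-|l|^2}&m\bar l\end{bmatrix}.$$

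This matrix has singular values $1$ and $m$, determinant $m$, and trace $\tau$. By (3),

$$4\det H(e^{\pm j\theta}B)=2m\cos2\theta+r_1^2-1-m^2=0.$$

The traces $\operatorname{Re}(e^{\pm j\theta}\tau)$ are nonnegative because $\psi_2\le\alpha$. Hence $B\in\mathcal S_1(\alpha)$.

Let $c=\frac12\kappa e^{j\varphi}$ and $\rho^2=m^2+|c|^2$. Then

$$\Xi:=m^2I+2H(\bar cB)-B^*B=\rho^2I-(B-cI)^*(B-cI).$$

Using $\|B-cI\|_F^2=1+m^2-2\operatorname{Re}(\bar c\tau)+2|c|^2$ and $\det(B-cI)=m-c\tau+c^2$, we find

$$\begin{aligned}\det\Xi&=\rho^4-\rho^2\|B-cI\|_F^2+|\det(B-cI)|^2\\&=2m\big(d|c|^2-\operatorname{Re}[\tau(c-m\bar c)]\big).\end{aligned}$$

Now $c-m\bar c=|c|r_2e^{j\psi_2}$ and $d|c|=r_1r_2$, so $\det\Xi=0$. A unit null vector $u$ of $\Xi$ gives the required point $(u^*Bu,\|Bu\|^2)$. ∎

We now prove the proposition. Conjugation of $a$ preserves $\mathcal D$ and the list of functions. We may therefore write $2c=\lambda e^{j\varphi}$ with $\lambda\ge0$ and $0\le\varphi\le\pi$.

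*Case 1: $\varphi\ge\theta$.* Write $c=\lambda_1e^{j\theta}-\lambda_2b$ with $\lambda_1,\lambda_2\ge0$, as follows. If $\varphi\le\pi-\alpha$, take $b=e^{-j\alpha}$. Otherwise take $\lambda_1=0$ and $b=-e^{j\varphi}$. Then

$$g=(1+\lambda_2)g_0+2\lambda_1g_++\lambda_2s_b$$

has the required form and vanishes at $(b,1)\in\mathcal D$.

*Case 2: $\varphi<\theta$ and $\varphi\le\alpha$.* The function $\operatorname{Re}(e^{-j\varphi}a)$ is a nonnegative combination of $g_+$ and $g_-$. There are three possibilities.

- If $\lambda\ge\kappa(0,\varphi)$, add a nonnegative multiple of $\operatorname{Re}(e^{-j\varphi}a)$ to $g_{0,\varphi}$. The result vanishes at $(0,0)$.
- If $\lambda<\kappa(m_\varphi,\varphi)$, take a convex combination of $g_0$ and $g_{m_\varphi,\varphi}$. It vanishes at $(e^{-j\alpha},1)$.
- Otherwise, continuity gives $m\in[0,m_\varphi]$ with $\kappa(m,\varphi)=\lambda$. Take $g=g_{m,\varphi}$ and apply Lemma 8.

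*Case 3: $\alpha<\varphi<\theta$.* Choose $\nu>0$ so that $\kappa(0,\alpha)e^{j\alpha}+\nu e^{j\theta}=\lambda_0e^{j\varphi}$ for some $\lambda_0>0$. Since $m_\alpha=0$, the function

$$\tilde g=g_{0,\alpha}+\nu g_+=\lambda_0\operatorname{Re}(e^{-j\varphi}a)-z$$

vanishes at both $(0,0)$ and $(e^{-j\alpha},1)$. If $\lambda\ge\lambda_0$, add a nonnegative multiple of $\operatorname{Re}(e^{-j\varphi}a)$ to $\tilde g$. If $\lambda<\lambda_0$, take a convex combination of $\tilde g$ and $g_0$. ∎

### B. Proof of Lemma 6

We use a peak function, as in classical boundary interpolation. For a complex-rational $F$, put $F^\sharp(s)=\overline{F(\bar s)}$. Then $F+F^\sharp$ is real-rational.

Let $\sigma=s-j\omega_0$. The variable $\zeta=\sigma/(\sigma+1)$ maps the extended closed right half-plane onto the disk $|\zeta-\frac12|\le\frac12$. For $\nu>0$, the function $1-\zeta^\nu$ is continuous on this disk, analytic inside, and equal to $1$ at $s=j\omega_0$. As $\nu\to0$, its distance from $[0,1]$ tends to zero uniformly. It also tends to zero uniformly outside any neighborhood of $j\omega_0$.

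Approximate this function uniformly by a polynomial in $\zeta$. For each $\varepsilon\in(0,\omega_0)$, we obtain a stable proper complex-rational $\psi$ such that

- $|\psi(j\omega_0)-1|<\varepsilon$;
- $\operatorname{dist}(\psi(j\omega),[0,1])<\varepsilon$ for all $\omega$;
- $|\psi(j\omega)|<\varepsilon$ for $|\omega-\omega_0|\ge\varepsilon$, including $\omega=\infty$.

Put $E=B-\Delta_0(j\omega_0)$ and $F=\psi E$. For $\omega\ge0$ we have $F^\sharp(j\omega)=O(\varepsilon)$ uniformly. Hence $\Delta_0+F+F^\sharp$ takes the value $B-R$ at $j\omega_0$, where $R=O(\varepsilon)$. With entrywise real and imaginary parts, define

$$\Delta=\Delta_0+F+F^\sharp+\operatorname{Re}R+\frac{s-\omega_0}{s+\omega_0}\operatorname{Im}R.$$

Then $\Delta\in\mathcal{RH}_\infty$ and $\Delta(j\omega_0)=B$. As $\varepsilon\to0$, the graph $\{(\omega,\Delta(j\omega)):\omega\in[0,\infty]\}$ enters every neighborhood of the compact set

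$$\{(\omega,\Delta_0(j\omega)):\omega\in[0,\infty]\}\ \cup\ \{(\omega_0,\Delta_0(j\omega_0)+\lambda E):0\le\lambda\le1\}.$$

By convexity of $\mathcal S_{\omega_0}$, this set lies in $\{(\omega,X):X\in\operatorname{int}\mathcal S_\omega\}$. The latter set is open because the bounds are continuous. Any sufficiently small $\varepsilon$ therefore works. ∎

### C. Proof of necessity in Theorem 4

Suppose that $\mu_\alpha(G(j\omega_0))>1/\gamma$. After rescaling, assume $\mu_\alpha(G(j\omega_0))>1$ and $\gamma>1$. It suffices to construct a destabilizing $\Delta\in\mathcal{RH}_\infty$ whose frequency response lies in $\mathcal S_1(\alpha)$.

*Step 1: choice of a matrix.* Put $A=G(j\omega_0)$. There are $\gamma_1<1$, $B_1\in\mathcal S_{\gamma_1}(\alpha)$ and a unit vector $w$ with $B_1u=w$, where $u=-Aw$.

If $\omega_0\in\{0,\infty\}$, then $A$ is real, and $(\bar B_1,\bar w)$ has the same properties. By (10), the matrix $V=\frac12(ww^*+\bar w\bar w^*)$ satisfies the hypothesis of Lemma 5 for $\gamma_1A$. Since $\operatorname{tr}(VA)$ is real, in this case we may choose $B_1$ and $w$ so that $u^*w$ is real.

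In all cases $u^*w\ne0$, by (1) with $m=\varphi=0$. For small $\delta>0$, put

$$B=B_1+\delta\,(I-uu^*/\|u\|^2).$$

Then $Bu=w$, $\|B\|<1$ and $H(e^{\pm j\theta}B)\ge0$. Moreover, $H(e^{\pm j\theta}B)>0$ whenever $\operatorname{Re}(e^{\pm j\theta}u^*w)>0$. So at least one phase constraint is strict, and both are strict if $u^*w$ is real.

*Step 2: $\omega_0\in\{0,\infty\}$.* Here $B$ is interior. For $\omega_1\in(0,\infty)$ near $\omega_0$, put $u_1=-G(j\omega_1)w$. The matrix $B+(w-Bu_1)u_1^*/\|u_1\|^2$ is still interior, and it maps $u_1$ to $w$. Interpolating it at $j\omega_1$ by Lemma 6 gives a destabilizing $\Delta$.

*Step 3: $0<\omega_0<\infty$.* Assume that the possibly nonstrict constraint is $H(e^{j\theta}B)\ge0$. The other case is identical with $-\theta$ in place of $\theta$.

Choose $\varepsilon>0$ so that every matrix within $2\varepsilon$ of $B$ satisfies the other two constraints in (5) strictly. Put $\nu=\varepsilon e^{-j\theta}$. Then $B+\nu I$ is interior. Lemma 6 gives $\Delta_1$, interior at every frequency, with $\Delta_1(j\omega_0)=B+\nu I$. For small $\eta>0$, define

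$$F(s)=-\frac{\eta}{\sigma+\eta}\big(\nu I+\sigma\Delta_1'(j\omega_0)\big),\qquad\sigma=s-j\omega_0.$$

The function $F^\sharp$ is $O(\eta)$ uniformly on the upper imaginary half-axis and on the disk $|\sigma|\le\omega_0$. By Hermite interpolation at $\pm j\omega_0$, there is $R(s)=(s+1)^{-3}\sum_{i=0}^3R_is^i$, with real $R_i=O(\eta)$, such that $F^\sharp+R$ vanishes to second order at $j\omega_0$. Put

$$\Delta=\Delta_1+F+F^\sharp+R\in\mathcal{RH}_\infty.$$

For small $x=\omega-\omega_0$, Taylor expansion gives

$$\Delta(j\omega)=B+\frac{jx}{jx+\eta}\big(\nu I+jx\Delta_1'(j\omega_0)\big)+O(x^2),$$

with a constant independent of $\eta$. In particular, $\Delta(j\omega_0)=B$.

Let $\chi=x^2/(x^2+\eta^2)$, which is the real part of $jx/(jx+\eta)$. The terms other than $B$ and the multiple of $\nu I$ have total norm at most $K\chi\sqrt{x^2+\eta^2}$, where $K$ is independent of small $x$ and $\eta$. Fix a small $x_0$ with $\sqrt2Kx_0\le\varepsilon$. For $|x|\le x_0$ and $\eta\le x_0$,

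$$H(e^{j\theta}\Delta(j\omega))\ge\big(\varepsilon-\sqrt2Kx_0\big)\chi I\ge0,\qquad\|\Delta(j\omega)-B\|\le2\varepsilon.$$

Hence (5) holds at these frequencies. On the rest of $[0,\infty]$, $\Delta$ converges uniformly to $\Delta_1$ as $\eta\to0$, so (5) holds there for small $\eta$. Finally, $(I+G(j\omega_0)\Delta(j\omega_0))u=0$, so $G\#\Delta$ is unstable. ∎

## References

[1] W. Chen, D. Wang, S. Z. Khong, and L. Qiu, "A phase theory of multi-input multi-output linear time-invariant systems," *SIAM J. Control Optim.*, vol. 62, 2024.

[2] E. G. Eszter and C. V. Hollot, "Robustness under combined norm-bounded and positive real structured uncertainty," in *Proc. IEEE Conf. Decision and Control*, 1994.

[3] A. L. Tits, V. Balakrishnan, and L. Lee, "Robustness under bounded uncertainty with phase information," *IEEE Trans. Autom. Control*, vol. 44, 1999.

[4] J. Liang, D. Zhao, and L. Qiu, "Feedback stability under mixed gain and phase uncertainty," *IEEE Trans. Autom. Control*, 2025. Numbering follows arXiv:2404.05609.

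[5] D. Zhang, D. Zhao, P. Braun, and J. Chen, "Symmetry is almost all you need: Robust stability with uncertainty induced by symmetric SRG regions," arXiv:2604.12960, 2026.

[6] X. Yang, W. Chen, and L. Qiu, "The θ-symmetric SRG with applications to stability of cactus dynamic networks," arXiv:2608.12591, 2026.

[7] M. R. Lahwate and M. A. Ighachane, "Deformed ρ-teardrops and a sharp f(0)-dependent functional-calculus inequality," arXiv:2611.35152, 2026.

[8] C.-K. Li and K.-Z. Wang, "Norm of an operator with numerical range in a sector," arXiv:2409.18135, 2024.

[9] T. Iwasaki and S. Hara, "Well-posedness of feedback systems: Insights into exact robustness analysis and approximate computations," *IEEE Trans. Autom. Control*, vol. 43, 1998.

[10] J. W. Helton, I. Klep, and S. McCullough, "The convex Positivstellensatz in a free algebra," *Adv. Math.*, vol. 231, 2012.

[11] G. Pataki, "On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues," *Math. Oper. Res.*, vol. 23, 1998.

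[12] T. Iwasaki and S. Hara, "Generalized KYP lemma: Unified frequency domain inequalities with design applications," *IEEE Trans. Autom. Control*, vol. 50, 2005.
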